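\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{intheorem}{Informal Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sw}{\mathrm{SW}}
\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\Err}{\mathrm{Err}}

\title{Sequential Second-Price Auctions for Sponsored Search:\\
Efficiency beyond the Factor Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Advertising slots can be sold one at a time, best slot first, by second-price auctions. Using
linear programming duality, Nguyen gave the bound 2 on the price of anarchy of this format for
independent players who do not overbid. We improve the bound and show that the right constant
depends on what the auctioneer discloses between rounds.

Under every disclosure rule, the price of anarchy is at most $1+1/\sqrt2\approx1.707$ if the slots
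are identical, even with correlated types, and also if the slots are arbitrary and the multiset of
values is known. For arbitrary slots and independent types it is at most $1+1/\sqrt2+O(\sqrt\delta)$
as $\delta\to0$, where $\delta$ is the share of the optimal welfare due to the first slot. The
constant is optimal: we construct matching perfect Bayesian equilibria with independent types and
public bids. If losing bids are not disclosed, the price of anarchy is at most
$e/(e-1)\approx1.582$ for all slots and all priors.
\end{abstract}

\section{Introduction}

The price of anarchy (PoA) of an auction is the worst ratio between the optimal welfare and the
welfare of an equilibrium. Tight bounds are known for many one-shot auctions \cite{RST}. Sequential
auctions are less well understood, because a bid also sends a message. It may reveal the bidder's
type, and it may trigger a punishment in later rounds.

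Nguyen \cite{N} developed a primal-dual approach to the PoA. One of the principal new results of that
paper is that selling sponsored search slots by sequential second-price auctions has PoA at most 2,
when types are independent and nobody overbids. No lower bound was given. In this paper we ask what
the true constant is.

\subsection{The approach}

The analysis in \cite{N} uses a simple deviation: follow the equilibrium until round $j$, then bid
truthfully. It shows that the value of slot $j$ to player $i$ is covered by the welfare of $i$ plus the
welfare of the winner of $j$. Every winner is charged twice, once as a deviator and once as an
obstacle, which gives the factor 2.

However, a winner leaves the auction, and later winners are no obstacle to her. If a whole group of
players deviates to a whole group of rounds, and $X$ of the players win in those rounds, about $X^2/2$
of the charges disappear. For identical slots this quadratic saving gives the optimal constant at once.
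For general slots we use a nested family of groups. It is indexed by a curve that pairs value
thresholds with click-through-rate thresholds, and the same curve supplies the dual solution.

\subsection{Overview of Results}

\paragraph{Arbitrary disclosure.} Our main bounds hold whatever the players learn between rounds.
Let $\delta$ be the fraction of the expected optimal welfare that comes from the first slot.

\begin{intheorem}
Every equilibrium obtains at least a fraction $2-\sqrt2$ of the optimal welfare if the slots are
identical or if the multiset of values is known. Types may be correlated in both cases. For arbitrary
slots and independent types, it obtains at least a fraction $2-\sqrt2-2.4\sqrt\delta$.
\end{intheorem}

\begin{intheorem}
The fraction $2-\sqrt2$ cannot be increased, even for perfect Bayesian equilibria with public bids,
identical slots, independent types and $\delta\to0$.
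\end{intheorem}

Hence the PoA is exactly $1/(2-\sqrt2)=1+1/\sqrt2$ for identical slots. It has the same value for
arbitrary slots and independent types in the large-market limit $\delta\to0$.

\paragraph{Sealed losing bids.} In \cite{N}, bids depend on the history of outcomes, and an outcome is
defined as an assignment of slots. Our last result covers this model with no restriction on the slots,
and it does not need independence.

\begin{intheorem}
If players learn at most the past winners and winning bids, the PoA is at most $e/(e-1)$.
\end{intheorem}

So publishing the losing bids makes the worst case strictly worse. One case remains in which we do not
get below 2: losing bids (prices, for instance) are disclosed, the slots differ, the values are
uncertain, and $\delta$ is not small.

\subsection{Related works}

The closest work is \cite{N}, and we know of no later improvement of its bound. Its proof treats the
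opponents' bids as independent of the deviator's type. As observed in \cite{ST}, this can fail in a
sequential auction even for independent types. We do not assume it, and this dependence is the source of
our term $\sqrt\delta$.

The PoA of sequential auctions was first studied by Paes Leme, Syrgkanis and Tardos \cite{PST}, who
introduced deviations that stay on the equilibrium path until a chosen round. Syrgkanis and Tardos
\cite{ST} treated Bayesian sequential first-price auctions. For matroid auctions they allow correlated
values and use the fact that a deviation which does not change the outcome is not observed.
Section~\ref{sec:sealed} uses this idea and their random bid with density $1/(w-s)$. For the one-shot
generalized second-price auction, Caragiannis et al.\ \cite{C+} proved the bound 2.927 for correlated
types, also with randomized deviations. Giving different weights to equilibrium constraints goes back to
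Nadav and Roughgarden \cite{NR}, and the PoA of large games is studied in \cite{F+}. Our lower bound is
a form of bid rotation, a classical collusive scheme \cite{MM}.

\subsection{Organization of Paper}

Section~\ref{sec:model} gives the model. Section~\ref{sec:any} proves the bounds for arbitrary
disclosure and their tightness. Section~\ref{sec:sealed} treats sealed losing bids.

\section{Sequential Second-Price Auctions}\label{sec:model}

\paragraph{Model.} There are $n$ players and $n$ slots with click-through rates
$\beta_1\ge\dots\ge\beta_n\ge0$. The private type of player $i$ consists of a value per click and a
quality factor. Their product $w_i\ge0$ is simply called her \emph{value}, and bids are scaled by the
quality factor in the same way. Types are drawn from a common prior which, as in \cite{N}, has finite
support. The prior may be correlated unless we say otherwise.

In round $j$, every player $i$ without a slot bids a number in $[0,w_i]$. The highest bidder wins slot
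$j$ and leaves, with ties broken by a fixed priority order. Her utility is $\beta_j(w_i-p)$, where $p$ is
the highest other bid, or 0 if there is none. After each round the players receive messages, which a
\emph{disclosure rule} computes from the bids so far. The rule is \emph{sealed} if the messages to the
remaining players depend only on the past winners and winning bids.

Let $\pi(i)$ be the slot of player $i$ and $W_j$ the value of the winner of slot $j$. With
$w_{(1)}\ge w_{(2)}\ge\cdots$ denoting the sorted values, put
\[
\Sw=\E\sum_j\beta_jW_j,\qquad \Opt=\E\sum_j\beta_jw_{(j)},\qquad
\delta=\frac{\beta_1\E[w_{(1)}]}{\Opt},\qquad a=2-\sqrt2 .
\]
We assume $\Opt>0$. Our welfare guarantees hold for all mixed Bayes-Nash equilibria, hence for all perfect
Bayesian equilibria. The next lemma records what the deviation of \cite{PST,N} yields.

\begin{lemma}\label{lem:dev}
In a Bayes-Nash equilibrium under any disclosure rule, for every player $i$ and round $j$,
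\[
\E\Bigl[\one\{\pi(i)>j\}\bigl(\beta_{\pi(i)}w_i-\beta_j(w_i-W_j)^+\bigr)\Bigm|\text{type of }i\Bigr]\ge0 .
\]
\end{lemma}
\begin{proof}
Let $i$ follow her strategy before round $j$, bid $w_i$ in round $j$, and bid 0 afterwards. If
$\pi(i)\le j$, her slot and price do not change. If $\pi(i)>j$, the highest other bid in round $j$ is at
most $W_j$. So she now gets at least $\beta_j(w_i-W_j)^+$, whereas in equilibrium she got at most
$\beta_{\pi(i)}w_i$.
\end{proof}

\section{Efficiency under Arbitrary Disclosure}\label{sec:any}

\subsection{Identical Slots}

\begin{theorem}\label{thm:identical}
Let $\beta_1=\dots=\beta_k=1$ and $\beta_j=0$ for $j>k$. For every prior and every disclosure rule, every
Bayes-Nash equilibrium satisfies $\Sw\ge a\cdot\Opt$.
\end{theorem}
\begin{proof}
For $s\ge0$ let $N=|\{i:w_i>s\}|$ and $X=|\{j\le k:W_j>s\}|$. Then $\Sw=\E\int X\,ds$ and
$\Opt=\E\int\min(N,k)\,ds$. Sum Lemma~\ref{lem:dev} over all $i$ and all $j\le k$, writing
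$w_i=\int\one\{w_i>s\}\,ds$ and $(w_i-W_j)^+=\int\one\{w_i>s\ge W_j\}\,ds$.

At level $s$, each of the $X$ winners above $s$ contributes the number of earlier winners above $s$. Each
of the other $N-X$ players above $s$ contributes $-(k-X)$. Hence
\[
\E\int\Bigl((N-X)(k-X)-\frac{X^2}2\Bigr)ds\le0 .
\]
It remains to check that, for $0\le X\le\min(N,k)$,
\[
X+\frac{(N-X)(k-X)-X^2/2}{\sqrt2\,k}\ \ge\ a\min(N,k).
\]
The left side is affine and nondecreasing in $N$, so it suffices to consider $N=X$ and $N=k$. For $N=X$ it
is at least $(1-\frac1{2\sqrt2})X\ge aX$. For $N=k$ it equals $ak+(X-ak)^2/(2\sqrt2\,k)$.
\end{proof}

\subsection{Arbitrary Click-Through Rates}

\begin{theorem}\label{thm:main}
Consider any click-through rates, any disclosure rule and any Bayes-Nash equilibrium.
\begin{enumerate}
\item[(i)] If the multiset $\{w_1,\dots,w_n\}$ is deterministic, then $\Sw\ge a\cdot\Opt$.
\item[(ii)] If the types are independent, then $\Sw\ge(a-2.4\sqrt\delta)\cdot\Opt$.
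\end{enumerate}
\end{theorem}

This subsection is devoted to the proof. Terms with $w_i=0$ or $\beta_j=0$ in a denominator are omitted
from all sums.

\paragraph{Formulation.} As in \cite{N}, we use the dual of the interim assignment program. If
$y(w)+z_j\ge w\beta_j$ for every possible value $w$ and every slot $j$, then
$\Opt\le\E\sum_iy(w_i)+\sum_jz_j$.

For $s\ge0$ define
\[
M(s)=\E\sum_i\Bigl(1-\frac s{w_i}\Bigr)^+,\qquad M_\beta(s)=\sum_j\Bigl(1-\frac s{\beta_j}\Bigr)^+,
\qquad m_j=M_\beta(\beta_j).
\]
Both functions are convex, piecewise linear, and strictly decreasing until they vanish. Let $t(m)$ and
$b(m)$ be their inverses, extended by 0 for large $m$. Thus $t(0)$ is the largest possible value,
$b(0)=\beta_1$, $t(M(w))=w$ and $b(m_j)=\beta_j$. Let $\bar m$ be the first zero of the product $tb$. On
$(0,\bar m)$ define the nondecreasing step functions
\[
N(m)=\E\,|\{i:w_i>t(m)\}|,\qquad k(m)=|\{j:\beta_j>b(m)\}|,
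\]
and put $u=N-m$ and $v=k-m$. Except at finitely many points, the definitions give
\begin{equation}\label{eq:curve}
\E\sum_{i:w_i>t}\frac1{w_i}=\frac1{|t'|},\qquad \sum_{j\le k}\frac1{\beta_j}=\frac1{|b'|},\qquad
u=\frac t{|t'|},\qquad v=\frac b{|b'|}.
\end{equation}
In particular $tb=uv\,t'b'$ and $-(tb)'=(u+v)\,t'b'$.

\paragraph{Dual Variables.} Define
\[
y(w)=\int_{M(w)}^\infty b\,|t'|\,dm,\qquad z_j=\int_{m_j}^\infty t\,|b'|\,dm .
\]

\paragraph{Feasibility.} If $M(w)\le m_j$, splitting the first integral at $m_j$ gives
\[
y(w)+z_j\ge\beta_j\bigl(w-t(m_j)\bigr)+t(m_j)b(m_j)=w\beta_j .
\]
The other case is symmetric. By \eqref{eq:curve} and an integration by parts,
\begin{equation}\label{eq:opt}
\Opt\le\int_0^{\bar m}\bigl(Nb|t'|+kt|b'|\bigr)dm=\int_0^{\bar m}\bigl(2tb-m(tb)'\bigr)dm
=3\int_0^{\bar m}tb\,dm .
\end{equation}

\paragraph{Weights of the deviations.} For each $m$, all players with value above $t(m)$ will deviate to
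all rounds $j\le k(m)$. We weight these groups by a measure $\nu$ on $(0,\bar m)$, defined by
\[
R=\sqrt{N^2+k^2},\quad f=N+k-R,\quad \Lambda=(u+v)(R+m)-uv,\quad \theta=\frac\Lambda{R^2},\quad
d\nu=\theta\,t'b'\,dm .
\]
Let $g(\mu)=\nu\bigl((\mu,\infty)\bigr)$.

\begin{lemma}\label{lem:nu}
The measure $\nu$ has the following properties.
\begin{enumerate}
\item[(a)] $0<\theta\le1$.
\item[(b)] $\int_\mu^\infty(R-\mu)\,d\nu\le t(\mu)b(\mu)$ for every $\mu\ge0$.
\item[(c)] $g\le t|b'|$ almost everywhere, and $g/t$ is nonincreasing where $t>0$.
\item[(d)] $\int(Nk-f^2/2)\,d\nu\ge a\cdot\Opt$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $Nk=fR+f^2/2$, $u+v=R+f-2m$ and $uv=Nk-m(R+f)+m^2$. Substituting,
\[
\Lambda=R^2-\frac{f^2}2+2fm-3m^2=R^2-3\Bigl(m-\frac f3\Bigr)^2-\frac{f^2}6\le R^2 .
\]
Since $v\le R$, also $\Lambda=v(R+m)+u(R+m-v)\ge v(R+m)>0$. This proves (a).

Part (b) is trivial for $\mu\ge\bar m$. Fix $\mu<\bar m$ and let $\Psi(m)=tb\,(R+m)/(R+\mu)$ for $m>\mu$.
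The jumps of $R$ are upward, so they can only lower $\Psi$. Between jumps,
\[
-\Psi'=\frac{\Lambda\,t'b'}{R+\mu}\ge(R-\mu)\,\theta\,t'b' .
\]
Hence $\int_m^\infty(R-\mu)\,d\nu\le\Psi(m)$, and letting $m\downarrow\mu$ gives (b).

Taking $\mu=0$ instead, and using that $R$ is nondecreasing, we get
\[
g\le\frac{tb\,(R+m)}{R^2}=t|b'|\,\frac{v(R+m)}{R^2}\le\theta\,t|b'| .
\]
Thus $(g/t)'=|t'|\,(g-\theta t|b'|)/t^2\le0$ on $(0,\bar m)$. As $g=0$ beyond $\bar m$, (c) follows.

For (d), let $L=\sqrt2-1$. We use the identity
\begin{equation}\label{eq:identity}
\frac{f\Lambda}R-(3a-1)uv-m(u+v)=\Bigl(L-\frac fR\Bigr)\Bigl(a\,uv+\frac{(m-af/2)^2}L\Bigr).
\end{equation}
To verify it, scale to $R=1$ and substitute the expressions above. Both sides become
$(L-f)\bigl(3m^2-(2f+a)m+af+f^2/2\bigr)$. The right side of \eqref{eq:identity} is nonnegative because
$N+k\le\sqrt2R$. Therefore
\[
\int\Bigl(Nk-\frac{f^2}2\Bigr)d\nu=\int_0^{\bar m}\frac{f\Lambda}R\,t'b'\,dm
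\ge\int_0^{\bar m}\bigl((3a-1)tb-m(tb)'\bigr)dm=3a\int_0^{\bar m}tb\,dm,
\]
and \eqref{eq:opt} completes the proof.
\end{proof}

\paragraph{Bounding primal and dual.} Let
\[
G_j(w)=g\bigl(\max(M(w),m_j)\bigr)=\nu\{m:\ w>t(m),\ j\le k(m)\}.
\]
It vanishes if $w=0$ or $\beta_j=0$, and $\E\sum_{i,j}G_j(w_i)=\int Nk\,d\nu$. Multiply Lemma~\ref{lem:dev}
by $G_j(w_i)/(w_i\beta_j)$, take expectations and sum over $i$ and $j$. Since
$\one\{\pi(i)>j\}(\beta_{\pi(i)}/\beta_j-1)=\min(1,\beta_{\pi(i)}/\beta_j)-1$, we obtain
\begin{equation}\label{eq:sum}
\int Nk\,d\nu\le\E\sum_j(P_j+Q_j),
\end{equation}
where
\[
P_j=\sum_lG_l(W_j)\min\Bigl(1,\frac{\beta_j}{\beta_l}\Bigr),\qquad
Q_j=\sum_{i:\pi(i)>j}G_j(w_i)\min\Bigl(1,\frac{W_j}{w_i}\Bigr).
\]
These are the charges to the winner of slot $j$ as a deviator and as an obstacle.

Put $t_j=t(m_j)$, $\mu_j=\max(M(W_j),m_j)$ and $X(m)=|\{j:\mu_j<m\}|$. For $0\le s\le t(0)$ define
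\[
\varphi_j(w,s)=G_j(w)\min\Bigl(1,\frac sw\Bigr)+G_j(s)\Bigl(1-\frac{\max(s,t_j)}w\Bigr)^+,
\]
with $\varphi_j(0,s)=0$. Let $\Phi_j(s)=\sum_i\varphi_j(w_i,s)$, and let $\bar\Phi_j(s)=\E\,\Phi_j(s)$ for
each fixed $s$. The next lemma extracts the quadratic saving.

\begin{lemma}\label{lem:saving}
In every realization, $\sum_jQ_j\le\sum_j\Phi_j(W_j)-\frac12\int X^2\,d\nu$.
\end{lemma}
\begin{proof}
We claim that $\varphi_j(w,W_j)\ge g(\max(M(w),\mu_j))$ for every $w$. If $w\le W_j$, the first term of
$\varphi_j$ equals the right side. Let $w>W_j$. The right side is then $g(\mu_j)=G_j(W_j)$, which we may
assume positive.
\begin{itemize}
\item If $W_j\ge t_j$, then $G_j(w)=g(\mu_j)$ and the two terms of $\varphi_j$ add up to $g(\mu_j)$.
\item If $W_j<t_j$, then $t(\mu_j)=W_j$, and Lemma~\ref{lem:nu}(c) gives
$G_j(w)\ge g(\mu_j)\min(w,t_j)/W_j$. So the first term is at least $g(\mu_j)\min(1,t_j/w)$, and the second
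supplies the rest.
\end{itemize}
This proves the claim. In $\Phi_j(W_j)$, the players with $\pi(i)>j$ contribute at least $Q_j$. By the
claim, the winner of each slot $l\le j$ contributes at least $g(\max(\mu_l,\mu_j))$. Finally,
$\sum_{j}\sum_{l\le j}g(\max(\mu_l,\mu_j))=\frac12\int X(X+1)\,d\nu$.
\end{proof}

\begin{lemma}\label{lem:charge}
In every realization, $P_j+\bar\Phi_j(W_j)\le\beta_jW_j+\int_{\mu_j}^\infty f\,d\nu$.
\end{lemma}
\begin{proof}
Write $W=W_j$ and $\mu=\mu_j$. We have
$P_j=\int_{M(W)}^\infty\sum_{l\le k(m)}\min(1,\beta_j/\beta_l)\,d\nu$. The inner sum equals $\beta_j/|b'|$
for $m<m_j$, by \eqref{eq:curve}, and equals $k-m_j$ for $m>m_j$. As $\theta\le1$,
\[
P_j\le\beta_j\bigl(W-t(\mu)\bigr)+\int_\mu^\infty(k-m_j)\,d\nu .
\]
The same computation with players and slots exchanged bounds the contribution of the first term of
$\varphi_j$. The second term contributes $g(\mu)M(\max(W,t_j))$. Thus
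\[
\bar\Phi_j(W)\le W\bigl(\beta_j-b(\mu)\bigr)+\int_\mu^\infty\bigl(N-M(W)\bigr)d\nu
+g(\mu)\min\bigl(M(W),m_j\bigr).
\]
Either $t(\mu)=W$ or $b(\mu)=\beta_j$, so the two bounds add up to
\[
\beta_jW-t(\mu)b(\mu)+\int_\mu^\infty(N+k-\mu)\,d\nu .
\]
Now write $N+k=R+f$ and apply Lemma~\ref{lem:nu}(b).
\end{proof}

Let $\Err=\sum_j\E\bigl[\Phi_j(W_j)-\bar\Phi_j(W_j)\bigr]$. By \eqref{eq:sum} and
Lemmas~\ref{lem:saving} and~\ref{lem:charge},
\[
\int Nk\,d\nu\le\Sw+\Err+\E\int\Bigl(fX-\frac{X^2}2\Bigr)d\nu\le\Sw+\Err+\int\frac{f^2}2\,d\nu .
\]
Lemma~\ref{lem:nu}(d) now gives
\begin{equation}\label{eq:main}
\Sw\ge a\cdot\Opt-\Err .
\end{equation}
If the multiset of values is deterministic, then $\Phi_j=\bar\Phi_j$ and $\Err=0$. This proves (i).

\paragraph{Independent types.} The function $s\mapsto\varphi_j(w,s)$ is Lipschitz, vanishes at 0 and is
constant for $s\ge t_j$. For almost every $s<t_j$ its derivative is
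\begin{equation}\label{eq:deriv}
\one\{w>s\}\frac{G_j(w)}w+\gamma(s)\Bigl(1-\frac{t_j}w\Bigr)^+,
\end{equation}
where $\gamma(s)$ is $\theta|b'|$ evaluated at $m=M(s)$, or 0 if $M(s)\ge\bar m$. Since
$\Sw=\sum_j\beta_j\int\Pr[W_j>s]\,ds$, the Cauchy--Schwarz inequality gives
\[
\Err=\sum_j\int_0^{t_j}\E\Bigl[\bigl(\Phi_j'(s)-\bar\Phi_j'(s)\bigr)\one\{W_j>s\}\Bigr]ds\le\sqrt{\Sw\cdot V},
\qquad V=\sum_j\frac1{\beta_j}\int_0^{t_j}\mathrm{Var}\,\Phi'_j(s)\,ds .
\]
By independence, $\mathrm{Var}\,\Phi_j'(s)$ is at most the sum over the players of the expected square of
\eqref{eq:deriv}. We bound that square by twice the sum of the squares of its two terms. Let
$D=\int g\,dm=\int m\,d\nu$. By \eqref{eq:curve}, the squares of the first terms contribute at most
\[
\E\sum_{i,j}\frac{G_j(w_i)^2}{w_i\beta_j}
=\iint\frac{d\nu(m)\,d\nu(\tilde m)}{(t'b')(\min(m,\tilde m))}=2\int_0^{\bar m}\theta g\,dm\le2D .
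\]
Since $\E\sum_i\bigl((1-t_j/w_i)^+\bigr)^2\le M(t_j)\le m_j$, the squares of the second terms contribute at most
\[
\sum_j\frac{m_j}{\beta_j}\int_0^{t_j}\gamma(s)^2\,ds
\le\sum_j\frac{m_j}{\beta_j}\int_{m_j}^\infty|b'|\,d\nu\le\int m\,d\nu=D .
\]
Hence $V\le6D$.

To bound $D$, use Lemma~\ref{lem:nu}(c) together with $|b'|\le\beta_1$, $\int|b'|\,dm=\beta_1$ and the
monotonicity of $t$:
\[
D\le\int t|b'|\,dm\le\beta_1\int_0^1t\,dm=\beta_1\int_0^\infty\min(M(s),1)\,ds .
\]
We have $M(s)\le\sum_i\Pr[w_i>s]$. So by independence,
$\Pr[w_{(1)}>s]\ge1-e^{-M(s)}\ge(1-1/e)\min(M(s),1)$. Thus $D\le\frac e{e-1}\,\delta\cdot\Opt$.

If $\Sw>a\cdot\Opt$ there is nothing to prove. Otherwise
$\Err\le\sqrt{6ae\delta/(e-1)}\cdot\Opt\le2.4\sqrt\delta\cdot\Opt$, and \eqref{eq:main} gives (ii).
Theorem~\ref{thm:main} is proved. \qed

\subsection{A Matching Lower Bound}

\begin{theorem}\label{thm:lower}
Suppose that all bids are published after each round. There are instances with identical slots and
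independent types, and perfect Bayesian equilibria of them, for which $\delta\to0$ and
$\Sw/\Opt\to2-\sqrt2$.
\end{theorem}

The players share the slots by a lottery that ignores their values. A high-value player does not grab a
slot, because the lottery winner may also have a high value, and a failed attempt is punished. As her
chances in the lottery shrink, low-value players withdraw, which makes an attempt more likely to fail.

\begin{proof}
\textbf{Parameters.} Fix an integer $T\ge2$ and $\epsilon\in(0,1)$. With $c=(\sqrt2-1)T$, define for
$1\le l\le T$
\[
d_l=c+1+2(T-l),\qquad h_l=\sqrt{\frac c{d_l-1}} .
\]
Then $h_1<\dots<h_T=1$. For $l<T$ put $\rho_l=h_l/h_{l+1}$, and let $s_1=d_1$ and $s_{l+1}=(s_l-1)\rho_l$.

We have $s_1h_1>\sqrt{c(c+2T)}=T$ and $s_{l+1}h_{l+1}=s_lh_l-h_l$. So for some $\zeta>0$,
\begin{equation}\label{eq:many}
s_lh_l\ge T-l+1+\zeta\qquad(1\le l\le T).
\end{equation}
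Moreover, $\rho_l$ is the geometric mean of $\frac{d_{l+1}-1}{d_{l+1}}<\frac{d_{l+1}}{d_{l+1}+1}$. By
induction $s_l\le d_l$, and so $1-1/s_{l+1}<\rho_l$. Therefore
\begin{equation}\label{eq:wait}
\prod_{r=l+1}^T\Bigl(1-\frac1{s_r}\Bigr)<h_l\qquad(l<T).
\end{equation}

\paragraph{Instance.} Let $K\to\infty$; all terms $o(\cdot)$ refer to this limit. There are $k=TK+2$ slots
of rate 1, and the other slots have rate 0. All quality factors are 1. The players are
\begin{itemize}
\item $\lfloor s_1K\rfloor$ \emph{candidates}, each independently \emph{high} (value 1) with probability
$h_1$ and \emph{low} (value $\epsilon$) otherwise;
\item two \emph{reserves}, who are high;
\item $k+3$ \emph{dummies}, who are low.
\end{itemize}
After round $k$ everybody bids 0. In every round up to $k$, the first two remaining dummies bid $\epsilon$,
the third bids uniformly in $[0,\epsilon)$, and the others bid 0. So no player can win at a price below
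$\epsilon$, and low players are always indifferent among all their bids. We measure the utility of high
players in units of $1-\epsilon$, so it is at most 1.

\paragraph{Lottery regime.} Play starts with $T$ phases of $K$ rounds. A \emph{pool} initially contains all
candidates. In each round one pool member is \emph{called}. In round 1 it is the first candidate.
Afterwards it is a uniformly random member, determined by the previous bid of the third dummy. The called
player bids her value and leaves the pool.

The reserves, the other pool members and the low candidates outside the pool bid 0, with one exception. In
the last round of a phase $l<T$, each uncalled low member bids $\epsilon/2$ with probability
$(1-\rho_l)/(1-h_l)$. Every member who makes a positive bid in that round leaves the pool. Thus an uncalled
member stays with probability $\rho_l$, and by Bayes' rule the members in phase $l$ are independently high
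with probability $h_l$.

An uncalled player, other than a dummy, who bids at least $\epsilon$ or wins is an \emph{offender}.
Offenders, and players who have bid above $\epsilon$, are believed to be high from then on. Other candidates
who have left the pool are believed to be low. Other unexpected bids do not change beliefs. A high
candidate who remains outside the pool has deviated, and she plays a best response. One exists, since her
bid matters only through finitely many intervals.

The regime ends after round $TK$, or after a round with an offender. It also ends before phase $l$ if the
pool size differs from $s_lK$ by more than $lK^{2/3}$.

If phase $l$ starts with $S$ members, the next phase starts with $\mathrm{Bin}(S-K,\rho_l)$ members, and a
single player changes this by at most one. By Chebyshev's inequality, from any history in the regime, the
size test later fails with probability $o(1)$. Since $s_l>1$, the pool does not run out.

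\paragraph{Queue regime.} When the lottery regime ends, at least one reserve and two slots of rate 1 remain.
In the next round the first remaining reserve bids 1, high candidates bid $\epsilon/2$, and the other
non-dummies bid 0. Then a queue is formed from the remaining players. The reserves come first, then the
non-offending candidates who have just made a positive bid, then the offending candidates, each group in
index order. Any other candidate is appended once she has bid above $\epsilon$.

Queue members are believed to be high, and other candidates low. From now on a high player bids 1 if nobody
is ahead of her and 0 otherwise, where all members count as ahead of a non-member. Low candidates bid 0.

\paragraph{Equilibrium.} It suffices to check deviations in a single round.

In the first round of the queue regime, the first reserve gets utility 1. Any other high player can win
that round only at price 1, and her prescribed bid gives her the best available position. Later, a high
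player with nobody ahead gets utility 1. Any other high player can win only at price 1, and cannot advance
by a losing bid. So nobody gains by deviating in this regime.

In the lottery regime, a reserve or a called high player gets utility 1 by complying. Consider an uncalled
high pool member in phase $l$. She has three options that matter.
\begin{description}
\item[Complying.] In each later phase $r$ that she starts in the pool, she is called with probability
$1/s_r+o(1)$. So she gets at least $1-\prod_{r>l}(1-1/s_r)-o(1)$, and in any case at least 0.
\item[Offending.] With probability $1-h_l$ the called player is low, and she gets at most 1. Otherwise she
either wins at price 1, or is queued behind all other high pool members. Suppose $x$ rounds of the phase
have been played. The number of those members is binomial with mean at least $s_lh_lK-x-o(K)$, while at
most $(T-l+1)K-x+2$ slots of rate 1 remain. By \eqref{eq:many}, her turn comes with probability $o(1)$, and
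never if $l=T$. So she gets at most $1-h_l+o(1)$, and exactly 0 if $l=T$. The same bound holds for a high
candidate outside the pool.
\item[Leaving the pool,] which is possible only for $l<T$. She can then gain only by offending later, or if
the size test fails. So she gets at most $1-h_l+o(1)$.
\end{description}
The $o(1)$ terms are uniform over histories. By \eqref{eq:wait}, complying is optimal for large $K$.

\paragraph{Welfare.} With probability $1-o(1)$ the lottery regime lasts for all $T$ phases. The winner of a
round in phase $l$ is high with probability $h_l$. Hence $\Sw\le K\sum_lh_l+\epsilon TK+o(K)$. By
\eqref{eq:many}, $\Opt\ge TK-o(K)$, and in particular $\delta\to0$. With $L=\sqrt2-1$,
\[
\lim_{T\to\infty}\frac1T\sum_lh_l=\int_0^1\sqrt{\frac L{L+2x}}\,dx=\sqrt{L(L+2)}-L=2-\sqrt2 .
\]
Letting $\epsilon\to0$ and $T\to\infty$, and recalling Theorem~\ref{thm:identical}, completes the proof.
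\end{proof}

\section{Efficiency with Sealed Losing Bids}\label{sec:sealed}

The equilibrium above punishes failed attempts. Under a sealed rule a failed attempt is invisible, so a
player can try in every round.

\begin{theorem}\label{thm:sealed}
Under a sealed disclosure rule, for all click-through rates and all priors, every Bayes-Nash equilibrium
satisfies $\Sw\ge(1-1/e)\cdot\Opt$.
\end{theorem}
\begin{proof}
Let $\kappa=1-1/e$ and fix a realization of the equilibrium play. Let $p_j$ be the smallest winning bid in
rounds $1,\dots,j$. Let $\tau(s)$ be the first round whose winning bid is below $s$. If there is none, put
$\tau(s)=n+1$ and $\beta_{n+1}=0$. Thus $\tau(s)\le j$ exactly when $s>p_j$.

\paragraph{Deviation.} A player $i$ with $w_i>0$ draws $s\in[0,\kappa w_i]$ with density $1/(w_i-s)$. She
runs her equilibrium strategy privately and raises every bid to at least $s$. Almost surely $s$ differs
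from all the equilibrium winning bids.

As long as she loses, the winners and winning bids are unchanged, and so are the other players' bids. If
$\tau(s)\ge\pi(i)$, she gets the same slot at the same price. If $\tau(s)<\pi(i)$, she gets slot $\tau(s)$
at a price below $s$. In both cases her gain is at least
\[
\one\{\tau(s)\le\pi(i)\}\bigl(\beta_{\tau(s)}(w_i-s)-\beta_{\pi(i)}w_i\bigr).
\]
For $0\le p\le\kappa w$ we have $\int_p^{\kappa w}\frac w{w-s}\,ds=w+w\ln(1-p/w)\le w-p$. Also
$p_{\pi(i)}\le w_i$. Hence her gain $\Gamma_i$, averaged over $s$, satisfies
\[
\Gamma_i+\beta_{\pi(i)}w_i\ge\int_0^{\kappa w_i}\one\{\tau(s)\le\pi(i)\}\,\beta_{\tau(s)}\,ds
+\beta_{\pi(i)}p_{\pi(i)} .
\]
For $w_i=0$ this holds with $\Gamma_i=0$.

\paragraph{Bounding the welfare.} Let $n(s)=|\{i:\kappa w_i>s\}|$. At most $\tau(s)-1$ of these players win
before round $\tau(s)$. Moreover $\sum_j\beta_jp_j=\int\sum_{j<\tau(s)}\beta_j\,ds$. Summing over $i$,
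\begin{align*}
\sum_i\Gamma_i+\sum_j\beta_jW_j
&\ge\int_0^\infty\Bigl(\bigl(n(s)-\tau(s)+1\bigr)^+\beta_{\tau(s)}+\sum_{j<\tau(s)}\beta_j\Bigr)ds\\
&\ge\int_0^\infty\sum_{j\le n(s)}\beta_j\,ds=\kappa\sum_j\beta_jw_{(j)} .
\end{align*}
In equilibrium $\E\,\Gamma_i\le0$ for every $i$, and the theorem follows.
\end{proof}

\paragraph{Remark.} The PoA is at least $4/3$ when only winners are announced. Take two slots of rate 1.
Players $1,2,3$ have value $1/2$, players $4,5$ have value 1, and ties favour the lower index. In round 1,
players 2 and 3 bid $1/2$, and player 1 bids $1/2$ with probability $1/2$. In round 2, player 4 bids 1 if
player 1 or 5 has won, and otherwise player 5 bids 1. All other bids are 0.

Players $1,2,3$ cannot obtain positive utility. Players 4 and 5 each expect $1/2$, which is also what winning
round 1 would give them, and the one not chosen in round 2 can win only at price 1. So this is an
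equilibrium, with welfare $3/2$ against an optimum of 2.

\section{Conclusion}

We have shown that the constant $1+1/\sqrt2$ governs sequential second-price auctions under arbitrary
disclosure, both for identical slots and for large markets with arbitrary slots. Sealing the losing bids
gives a strictly better guarantee in every market. Two questions remain open. The first is whether the term
$\sqrt\delta$ in Theorem~\ref{thm:main} can be removed; we expect so, but have not proved it. The second is
the exact PoA with sealed losing bids, which lies between $4/3$ and $e/(e-1)$.

\end{document}
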